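# Rare regions force an infinite dynamical exponent at a dissipative quantum critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that rare regions produce an infinite dynamical exponent in the disordered large-$N$ Landau-Ginzburg-Wilson theory with Ohmic damping. In every dimension $d\ge2$, a finite Griffiths dynamical exponent $z'>d-1$ implies a finite correlation length. At a continuous transition, $z'$ thus either diverges or never exceeds $d-1$. For small quartic coupling we exclude the second alternative, and we show that the distribution of the critical local susceptibility is broader than any power law. For $d\ge3$ this holds at fixed coupling for arbitrarily weak disorder. The Gaussian critical point is therefore unstable even for $d>4$, where the Harris criterion is fulfilled.

---

Quenched disorder can change a continuous quantum phase transition in two ways. Typical fluctuations destabilize a clean critical point whose correlation length exponent violates $d\nu>2$ [1]. Rare, locally ordered regions cause Griffiths singularities [2], which are often power laws governed by a nonuniversal dynamical exponent $z'$.

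Vojta and Hoyos [3] connected these effects using optimal fluctuation theory. They found that $z'$ grows toward the transition if $d\nu<2$ or, above the upper critical dimension $d_c^+$, if $d_c^+\nu<2$. One of their examples is the large-$N$ Landau-Ginzburg-Wilson (LGW) theory with Ohmic damping [4,5]. It has $d_c^+\nu=1$, and they suggested that rare regions change its transition even for $d>4$. However, their calculation expands about the clean critical point. As they stress, it cannot tell whether $z'$ diverges or saturates in the asymptotic critical region.

Other approaches also leave this question open. The strong-disorder renormalization group maps the theory onto the random transverse-field Ising model [6], which numerically flows to infinite randomness in $d\ge2$ [7], but the mapping is controlled only for broad distributions. Perturbation theory finds runaway flow [8], and numerical solutions in $d=1$ and $2$ support infinite randomness [9]. On the other hand, a finite-disorder fixed point appears in the $1/N$ expansion of undamped bosons [10], and the five-dimensional contact process retains its clean critical behavior [11]. We know of no earlier derivation from the large-$N$ equations that excludes a finite exponent in any $d\ge2$.

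In this Letter, we give such a derivation, valid at the true critical point and free of scaling assumptions. The central idea is that rare regions can be attached at many different places along the paths that carry the correlations. If the correlation length is infinite, this entropy produces rare regions that are better than the supposedly optimal ones. We first state the results, then derive exact inequalities for the large-$N$ equations, and finally use them to construct the improved regions.

Consider the LGW theory on a finite set $\Lambda\subset\mathbb Z^d$, $d\ge2$, with adjacency matrix $A$ and quartic coupling $u>0$. The bare masses are $r_x=r_{av}+b\zeta_x$ with $b>0$. The $\zeta_x$ are independent, identically distributed and bounded, with mean zero and variance one. At $N=\infty$ and zero temperature, the propagator is $G(\omega)=(H+|\omega|)^{-1}$. Here $H=D-A$, and the diagonal matrix $D$ solves

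$$D_x=r_x+uK_{xx},\qquad K=-\ln H. \tag{1}$$

The quantity $K_{xx}$ is the equal-time fluctuation $\int_0^\infty G_{xx}(\omega)\,d\omega$, with the frequency cutoff absorbed into $r_x$. There is exactly one solution with $H>0$, because it minimizes the strictly convex function $\sum_x(D_x-r_x)^2/2u+\mathrm{Tr}(H\ln H-H)$.

We write $G=H^{-1}$ for the static susceptibility and $e^{-\kappa(\Lambda)}$ for the gap, the lowest eigenvalue of $H$. A superscript, as in $G^S$, denotes the solution of (1) on the isolated set $S$. The subscript in $H_S$ denotes a principal submatrix. Distances are in the maximum norm, and $Q_L$ is a cube of $L^d$ sites. Positive constants $C,c$ depend on $d$, $u$ and the range of the $r_x$, and may change from line to line.

Optimal fluctuation theory defines the Griffiths exponent $\lambda=d/z'$ as the smallest ratio of $-\ln(\text{probability})$ to $-\ln(\text{gap})$ among large rare regions. The precise version is

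$$f(s)=\lim_{L\to\infty}L^{-d}\ln \mathbb E\,e^{s\kappa(Q_L)},\qquad \lambda=\inf\{s>0:f(s)>0\}. \tag{2}$$

To measure spatial correlations, let $X_L$ be the largest $G_{vw}$ with $v,w$ on the two large faces of the isolated slab $\{0,\dots,L\}\times\{1,\dots,4L\}^{d-1}$. The average correlation length is given by

$$1/\xi=\liminf_{L\to\infty}\,-L^{-1}\ln\mathbb E\min(X_L,1). \tag{3}$$

The critical point $r_c$ is the infimum of those $r_{av}$ for which $X_L\to0$ in probability. We prove three results.

**(A)** *If $d-1<z'<\infty$, that is, $0<\lambda<d/(d-1)$, then $\xi<\infty$.*

**(B)** *Suppose $\lambda(r_c)<d/(d-1)$. Then there is $c>0$ such that, at $r_{av}=r_c$,*

$$\mathbb P\,[\,\kappa(Q_L)\ge cL\,]=e^{-o(L)}. \tag{4}$$

*Moreover, if $\xi\to\infty$ as $r_{av}\downarrow r_c$, then $z'\to\infty$.*

**(C)** *The hypothesis of* (B) *holds (a) for $d\ge3$, any $u<u_0(d)$, and all sufficiently small $b$; and (b) for $d\ge2$, any $b$, and all sufficiently small $u$.*

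Power-law dynamical scaling would make the probability (4) exponentially small in $L$. Thus (4) says that the dynamical exponent is infinite at criticality.

We begin with a monotonicity property, valid on any finite graph.

**(M)** *Lowering $r_x$ on a set $S$, or adding a set $S$ of new sites, does not decrease any $G_{vw}$, any $K_{xx}$, or any $D_x$ with $x\notin S$.*

Varying (1) gives $\delta D=M\,\delta r$, where $M=(1+u\Pi)^{-1}$ and $\Pi_{xy}=\int_0^\infty G_{xy}(\omega)^2d\omega$. Hence $u\,\delta K_{xx}=[(M-1)\delta r]_x$ and $\delta G_{vw}=-\sum_{x,y}\delta r_xM_{xy}G_{vy}G_{yw}$. Since deleting a site is the limit $r_x\to\infty$, it suffices to show that

$$M-1\le0\ \text{ entrywise},\qquad \sum_yM_{xy}G_{vy}G_{yw}\ge0. \tag{5}$$

An M-matrix has nonpositive off-diagonal entries and a nonnegative inverse. Chen's theorem [12] states that if $\mathcal G$ is the inverse of an M-matrix, then so is its entrywise square $\mathcal G\circ\mathcal G$.

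To apply it, discretize time by the $n\times n$ circulant matrix $\Omega$ with eigenvalues $2W|j|/n$, $-n/2<j\le n/2$. Its off-diagonal entries are nonpositive, because the nonconstant Fourier coefficients of $|x|$ on $[-\pi,\pi]$ are. Set $\mathcal G=(H+\Omega)^{-1}$ on space-time and $Y=(\mathcal G\circ\mathcal G)^{-1}$. Then $uW+Y$ is an M-matrix, and

$$\hat M=(1+uW\,\mathcal G\circ\mathcal G)^{-1}=(uW+Y)^{-1}Y=1-uW(uW+Y)^{-1}.$$

In particular, $\hat M-1\le0$.

Next, let $g,g'$ be the columns of $\mathcal G$ at distinct points $i,i'$. Attach an extra point with unit diagonal to $i$ and $i'$ by bonds $\eta$ and $\eta t$. At order $\eta^2$, Chen's theorem for the enlarged matrix gives

$$0\le Y(g+tg')^2=\delta_i+t^2\delta_{i'}+2t\,Y(gg')\qquad(t>0),$$

where products of vectors are pointwise. Taking $t\to\infty$ at $i$ and $t\to0$ elsewhere shows that $Y(gg')\ge0$. This also holds for $i=i'$, so $\hat M(gg')\ge0$ in all cases. Summing $gg'$ over the times of $i$ and $i'$ gives the time-independent vector $G_{vy}G_{yw}$. On such vectors, $\hat M\to M$ as $n\to\infty$ and then $W\to\infty$. This proves (5) and (M).

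Property (M) bounds $uK_{xx}$ by its value on a clean torus with $r=\min r_x$, whose gap $\epsilon$ obeys $2d+\epsilon\le r-u\ln\epsilon$. Jensen's inequality gives $K_{xx}\ge-\ln D_x$. Consequently, $D_x\le D_*$ and $|K_{xx}|\le C$ uniformly in $\Lambda$, and we take $D_*\ge1$. For $u\le1$, $D_*$ is independent of $u$ and $C=O(1/u)$.

We now express the susceptibility through determinants. For $T\subset\Lambda$, define $F(T)=\det H_{\Lambda\setminus T}/\det H$. The cofactor expansion is the familiar sum over self-avoiding paths $\gamma$ from $v$ to $w$ [13],

$$G_{vw}=\sum_\gamma F(\gamma). \tag{6}$$

For $y\notin T$, the ratio $F(T\cup y)/F(T)$ equals $(H_{\Lambda\setminus T}^{-1})_{yy}$, so

$$\frac{F(T\cup y)}{F(T)}\ \begin{cases}\ge 1/D_* & \text{always},\\ \le D_* & \text{if } y \text{ neighbors a site } t\in T.\end{cases} \tag{7}$$

The upper bound follows from the positivity of the Schur complement at $t$ in $H_{(\Lambda\setminus T)\cup t}$. As $F(\{z\})=G_{zz}$, we obtain

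$$F(T)\ge D_*^{-|T|}G_{zz}\ \ (z\in T),\qquad F(T)\le D_*^{|T|}e^{\kappa(\Lambda)}\ \ (T\text{ connected}). \tag{8}$$

Ohmic damping enters through the identity $1/\det H=e^{\mathrm{Tr}K}$. With $K(S)=\sum_{x\in S}K_{xx}$, it gives

$$F(T)=e^{K(T)}Z(\Lambda\setminus T),\qquad Z(S)=e^{K(S)}\det H_S. \tag{9}$$

The function $Z$ factorizes over nonadjacent sets. Since $K_{xx}=(D_x-r_x)/u$, the product $e^{K(S)}\det H_{S\setminus T}$ increases with each $D_x$ at fixed $r$. Property (M) therefore yields

$$e^{K(S)}\det H_{S\setminus T}\ge F^S(S\cap T). \tag{10}$$

In particular, $Z\ge1$. Taking $T=\Lambda$ in (8) and (9) also shows that $\kappa(\Lambda)\le C|\Lambda|$.

These relations allow us to glue rare regions together. Let $S_i\subset\Lambda$ be disjoint and mutually nonadjacent, and let a connected set $T\subset\Lambda$ contain a site $z_i$ of each. Delete all sites outside $T\cup\bigcup S_i$ and apply (8)–(10). The result is

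$$\kappa(\Lambda)\ge\sum_i\ln G^{S_i}_{z_iz_i}-C|T|. \tag{11}$$

Fill a large cube with separated copies of $Q_k$. Each has a site with $G_{zz}\ge e^{\kappa}/k^d$, and these sites can be connected using $Ck$ sites per copy. It follows that the limit in (2) exists and that

$$f(s)\ge(k+1)^{-d}\left[\ln\mathbb E\,e^{s\kappa(Q_k)}-Csk\right]. \tag{12}$$

The function $f$ is convex and nonnegative, with $f(0)=0$. It is positive exactly when the bracket in (12) is positive for some $k$, which is an open condition on $r_{av}$. Thus $\lambda$, which is nondecreasing in $r_{av}$ by (M), is continuous from the right.

For $s>\lambda$, decomposing the expectation in (2) according to the integer part of $\kappa$ gives a $\rho>0$ with the following property. For every large $k$ there is a $\Delta$ such that

$$\Delta\ge\rho k^d,\qquad \mathbb P[\kappa(Q_k)\ge\Delta]\ge e^{-s\Delta}. \tag{13}$$

These are the nearly optimal rare regions.

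We also need a converse. There is a constant $C_0$ such that, for any rectangular box with $v,w$ on opposite faces,

$$\mathbb E\,G_{vw}^{\sigma}>C_0^\sigma\quad\Longrightarrow\quad f(\sigma)>0. \tag{14}$$

To see this, form a straight chain of independent copies of the box, alternately reflected, with successive terminals joined through single sites. By (6), (9) and (10), its end-to-end susceptibility is at least $\prod_i(G^{(i)}_{vw}/C_0)$. This susceptibility cannot exceed the larger of the two diagonal elements at the ends. Fill a large cube with nonadjacent parallel chains, and let $T$ consist of its surface and short links to the chain ends. Then (11) gives (14).

As a first application, we turn the estimate of Ref. [3] into an inequality. Let $e_{\mathbf q}=2d-2\sum_i\cos q_i$, and let $h>0$ be the Brillouin-zone average of $\ln e_{\mathbf q}$. The clean critical point is $r_0=2d+uh$. We claim that

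$$f(s)\ge\ln\mathbb E\,e^{s(r_0-r_x)/u}. \tag{15}$$

Positivity of $H$ on the constant vector gives $K(Q_L)\ge\sum_x(2d-r_x)/u-CL^{d-1}$. Let $I$ be the interior of $Q_L$ and $\psi>0$ the lowest eigenvector of $H$. Neighboring values of $\psi$ differ by at most a factor $D_*$. Since $D_x\ge\sum_{y\sim x}\psi_y/\psi_x$, the matrix-tree theorem gives

$$\det H_I\ge\sum_{\text{forests}}\ \prod_{x\in I}\frac{\psi_{\mathrm{parent}(x)}}{\psi_x},$$

where the spanning forests are rooted at the surface. We apply Jensen's inequality to this sum, using a convexity familiar from Ref. [14].

There are $e^{hL^d+o(L^d)}$ forests. In a uniformly chosen one, $y$ is the parent of $x$ with probability $G^0_{xx}-G^0_{xy}$, where $G^0$ is the Dirichlet Green function [13]. This tends to $1/2d$ on all but $o(L^d)$ edges. The terms containing $\ln\psi$ therefore cancel up to $o(L^d)$. Applying (8) and (9) to the surface gives $\kappa(Q_L)\ge\sum_x(r_0-r_x)/u-o(L^d)$, which proves (15).

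For $0<\delta=r_{av}-r_0\ll b$, Eq. (15) implies $z'\ge[1+o(1)]\,d\,b^2/(2u\delta)$. This has the form found in Ref. [3]. It remains finite at the true critical point if that point is shifted to $\delta>0$, so a further mechanism is needed.

We now prove (A). Assume that $0<\lambda<d/(d-1)$ and $\xi=\infty$. Put $\theta=\min\{1,\,d-(d-1)\lambda\}>0$, and choose

$$0<\sigma<\lambda<s,\qquad s-\sigma<\theta\lambda/4d .$$

We will show that $f(\sigma)>0$, contradicting (2). Fractional moments and strategies that visit rare regions have been used in a related way for pinning models [15]. Constants may now depend on $\sigma$ and $s$, but not on $k$ or $L$.

Partition the lattice into *tiles* of large side $k$, and take $\Delta$ from (13). *Mark* a tile if it has $\kappa\ge\Delta$ in isolation and an independent coin shows heads. Bias the coin so that a mark has probability $p=e^{-s\Delta}$. Group the tiles into cubic *blocks* of $\ell^d$ tiles, with $\ell=\lfloor p^{-1/2d}\rfloor$. The *neighborhood* of a block consists of the $3^d$ blocks centered on it.

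For large $L$, let $R$ be the smallest union of tiles containing the slab in (3), and let $R^+$ have one more layer of tiles. Set $n=\lfloor L/(2\cdot4^dk\ell)\rfloor$. A *skeleton* is a set of $n$ blocks that belong to one sublattice of period 4 and lie in a connected set of $2\cdot4^dn$ blocks meeting $R^+$. Any half of such a connected set contains a skeleton. There are at most $\mathcal N=L^dC^n$ skeletons, and the neighborhoods within a skeleton are separated by at least one block.

(i) *Choice of samples.* As $\xi=\infty$, for any $m>0$ there are arbitrarily large $L$, and points $v,w$ on the two faces, with $\mathbb P[G^R_{vw}\ge e^{-mL}]\ge e^{-mL}$. Let $\mathcal E$ be the event that

- $G^R_{vw}\ge e^{-mL}$,
- $\kappa(R)\le CL$, and
- no skeleton has a mark in each of its $n$ neighborhoods.

Because $f(\sigma)=0$, Eq. (12) shows that the second condition fails with probability at most $e^{-L}$ for suitable $C$. The third fails with probability at most $\mathcal N(3^d\ell^dp)^n\le e^{-n}$. Taking $m$ small compared with $1/k\ell$, we obtain

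$$\mathbb E\left[(G^R_{vw})^\sigma;\mathcal E\right]\ge e^{-n/2}. \tag{16}$$

(ii) *Places for rare regions.* Fix a sample in $\mathcal E$ and a path $\gamma$ from $v$ to $w$ in $R$. Consider the unvisited tiles that touch a visited tile, corners included, and that can be joined to infinity through unvisited tiles. This exterior boundary is connected, by a theorem of Kesten [16].

The boundary is at least $L/k$ tiles long, so it meets every block of some connected set of $2\cdot4^dn$ blocks. By the definition of $\mathcal E$, more than half of these have unmarked neighborhoods. We can thus assign to $\gamma$ a skeleton $\Gamma(\gamma)$ with unmarked neighborhoods, each containing a connected chain of $\ell$ boundary tiles. Picking one tile from each chain gives $\ell^n$ possible sets $\mathcal T$.

We must control what is lost when these tiles are modified. Let $\tau^\circ$ be the interior of a tile $\tau$, and put $Z(\tau^\circ)=1$ if $\tau$ lies outside $R$. The chain tiles inside $R$ belong to a connected set of at most $C\ell n$ tiles of $R$. Apply (8) and (9) to the union of the surface layers of this set. This gives

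$$\sum_{\text{chain tiles}}\ln Z(\tau^\circ)\le\kappa(R)+Ck^{d-1}\ell n\le Ck^{d-1}\ell n .$$

All terms are nonnegative. At least half of the sets $\mathcal T$ therefore obey $\sum_{\tau\in\mathcal T}\ln Z(\tau^\circ)\le Ck^{d-1}n$. We call these *admissible* for $\gamma$.

(iii) *Inserting the regions.* Lower $r_x$ on the tiles of an admissible $\mathcal T$ in any way that gives each of them $\kappa\ge\Delta$. Add those tiles of $\mathcal T$ that lie outside $R$, each with a fixed link of fewer than $d$ sites to $R$. Primes refer to this new system, which lies in $R^+$ and does not depend on $\gamma$.

Let $E$ consist of the surface layers of the tiles in $\mathcal T$, the links, and paths of length at most $Ck$ in $R$ that join them to $\gamma$. Let $E'$ also contain a short path from each surface to the site with the largest $G_{zz}$ in the modified, isolated tile. Then $|E'|\le Ck^{d-1}n$. Finally, let $O$ be the part of $R$ outside $\gamma$, $E$ and the tiles of $\mathcal T$. Equations (7) and (9) give

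$$F(\gamma)\le C^{|E'|}\,e^{K(\gamma)}Z(O)\prod_{\tau\in\mathcal T}Z(\tau^\circ).$$

As $\gamma\cup E'$ is connected, the upper bound in (7) applies. Using also (10) and (8) within each tile, we find

$$F'(\gamma)\ge D_*^{-|E'|}F'(\gamma\cup E')\ge C^{-|E'|}\,e^{K'(\gamma)}Z'(O)\,e^{n\Delta}.$$

By (M), $K'(\gamma)\ge K(\gamma)$ and $Z'(O)\ge Z(O)$. Therefore

$$F'(\gamma)\ge e^{n(\Delta-Ck^{d-1})}F(\gamma). \tag{17}$$

Each rare region multiplies the weight of the path by its full inverse gap, up to a surface correction.

(iv) *Counting.* Let $G_\Gamma$ be the sum of $F(\gamma)$ over the paths with $\Gamma(\gamma)=\Gamma$. Let $g_\Gamma(\mathcal T)$ be the part of this sum for which $\mathcal T$ is admissible. Then $g_\Gamma(\mathcal T)\le G_\Gamma$ and $\sum_{\mathcal T}g_\Gamma(\mathcal T)\ge\ell^nG_\Gamma/2$, and at most $(3\ell)^{dn}$ sets $\mathcal T$ occur. For $\sigma\le1$ we use $g_\Gamma^\sigma\ge g_\Gamma G_\Gamma^{\sigma-1}$, and for $\sigma>1$ Hölder's inequality. In both cases,

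$$\sum_{\Gamma,\mathcal T}g_\Gamma(\mathcal T)^\sigma\ge C^{-n}\ell^{\theta n}\sum_\Gamma G_\Gamma^\sigma\ge C^{-n}\ell^{\theta n}\,(G^R_{vw}/\mathcal N)^\sigma. \tag{18}$$

For fixed $\Gamma$, consider the events that the marked tiles in its neighborhoods are exactly $\mathcal T$. They are disjoint, and each is at least $p^n$ times as likely as having no marks there.

The event $\kappa\ge\Delta$ is decreasing in the $r_x$. By the Harris correlation inequality, a marked tile thus has stochastically lower masses than an unmarked one. Strassen's theorem couples the two so that the masses only decrease [17]. We may therefore use (17), and summing over $\Gamma$ and $\mathcal T$ gives

$$\mathcal N\,\mathbb E\,(G^{R^+}_{vw})^\sigma\ge p^ne^{\sigma n(\Delta-Ck^{d-1})}\sum_{\Gamma,\mathcal T}\mathbb E[g_\Gamma(\mathcal T)^\sigma;\mathcal E].$$

We insert (16), (18) and $\ln\ell\ge\lambda\Delta/2d-1$ to obtain

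$$\mathbb E\,(G^{R^+}_{vw})^\sigma\ge L^{-C}\exp\!\left[n\left(\frac{\theta\lambda\Delta}{4d}-Ck^{d-1}\right)\right]. \tag{19}$$

Since $\Delta\ge\rho k^d$, the exponent is positive for large $k$. At fixed $k$, the expectation then grows without bound along our sequence of $L$. Moving $v$ and $w$ to the faces of $R^+$ costs only a factor $C^k$, because $G_{v'w}\ge G_{vw}/D_*$ for neighbors $v,v'$. Now (14) gives $f(\sigma)>0$, and (A) is proved.

To locate the transition, we need a finite-size criterion. Call an isolated cube of side $\ell$ *$m$-good* if $G_{vw}<e^{-m|v-w|}$ whenever $|v-w|\ge\ell/4$. Put $\alpha=d^2+d+2$ and $\beta=2d\alpha^2$.

**(F)** *There is an $\ell_0$ with the following property. If, for one $\ell\ge\ell_0$, a cube fails to be $\ell^{-1/2}$-good with probability less than $\ell^{-\beta}$, then $r_{av}>r_c$. For $u\le1$, $\ell_0$ grows at most as a power of $1/u$.*

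The proof adapts the multiscale analysis of Ref. [18]. Suppose that cubes of side $\ell$ are $m$-good except with probability $\ell^{-\beta}$, where $\ell^{-1/2}/2\le m\le1$. Let $\Lambda$ be a cube of side $L\in[\ell^\alpha,\ell^{\alpha^2}]$. The probability of finding $2\alpha^2$ disjoint bad cubes centered in $\Lambda$ is at most $(L^d\ell^{-\beta})^{2\alpha^2}\le L^{-\beta}$. Otherwise, all bad centers lie in a set $T\subset\Lambda$ made of fewer than $2\alpha^2$ cores of side at most $3\ell$.

Let $G^\circ=H_{\Lambda\setminus T}^{-1}$. Decompose its walk expansion at the first exit from the good cube around the starting point. By (M), the part inside that cube is bounded by the isolated solution, which is at most $e^{C\ell^d}$. Iteration gives

$$G^\circ_{xy}\le e^{C\ell^d-m'|x-y|},\qquad m'=m-O(\ell^{-1}\ln\ell). \tag{20}$$

Next we bound $G$ on the cores. By (9),

$$\ln Z(\Lambda\setminus T)=\sum_{x\notin T}\int_0^\infty\left[G_{xx}(\omega)-G^\circ_{xx}(\omega)\right]d\omega .$$

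Each term is at most $C$. The integrand equals $\sum_{y,y'\in T}a_{xy}G_{yy'}(\omega)a_{xy'}$, where $a_{xy}=\sum_{x'\sim y}G^\circ_{xx'}(\omega)$.

Let $a_x$ be the largest $a_{xy}$ at $\omega=0$. For $\omega\le1$, use $a_{xy}\le a_x$ and $\int_0^1G_{yy}(\omega)d\omega\le C$. For $\omega>1$, use also that all propagators are at most $1/\omega$. Each term is then at most $C|T|^2(a_x+a_x^2)$ as well. By (20), the sites farther than $\ell^{d+1}$ from $T$ contribute $O(1)$ in total. Thus (8) and (9) give $\ln G_{yy'}\le C\ell^{d(d+1)}$ on $T$.

Finally, split each walk from $v$ to $w$ at its next entry into a core and its last exit from that core. There are fewer than $2\alpha^2$ such pieces, and the rest of the walk is bounded by (20). Hence

$$G_{vw}\le e^{C\ell^{d(d+1)}-m'|v-w|}.$$

So $\Lambda$ is good, with $m$ reduced by $O(\ell^{-1}\ln\ell)$. All of this holds once $\ell$ exceeds a fixed power of the constants $C$. The reductions over successive scales sum to less than half the initial $m$, and thus $X_L\to0$ in probability. The hypothesis of (F) is open in $r_{av}$, which gives $r_{av}>r_c$.

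We can now prove (B), distinguishing two cases at $r_{av}=r_c$.

If $\lambda=0$, then (13) holds for every $s>0$. Fix a large $k$ and glue $[2+o(1)]L/\Delta$ such regions using (11). They fit into $Q_L$ and give $\kappa\ge L$ with probability at least $e^{-3sL}$. As $s$ is arbitrary, this is (4).

If $\lambda>0$, then (A) gives $\mathbb P[X_L\ge e^{-mL}]\le e^{-mL}$ for some $m>0$ and all large $L$. A walk between two points of $Q_{4L}$ at distance at least $L$ crosses one of $4dL$ slabs. Splitting it at the crossing gives $G_{vw}\le L^Ce^{2\kappa(Q_{4L})}X$, where $X$ is the largest $X_L$ among these slabs. Up to an exponentially small probability, the cube is therefore $(4L)^{-1/2}$-good whenever $\kappa\le mL/4$. But the hypothesis of (F) fails at $r_c$. Hence $\mathbb P[\kappa(Q_{4L})>mL/4]\ge(4L)^{-\beta}/2$, which again implies (4).

If $\xi$ diverges as $r_{av}\downarrow r_c$, then $\xi(r_c)=\infty$ by (M), and (A) forces $\lambda(r_c)=0$. Right continuity gives $z'\to\infty$, completing (B).

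It remains to prove (C). In each case we find an $r_{av}$ at which (F) applies and $\mathbb E\,e^{(r_0-r_x)/u}>1$. Then (15) and monotonicity give $\lambda(r_c)\le1$.

For (a), let $u\le1$, $\ell=\lceil b^{-3}\rceil$ and $\mu=C_1b^2$, with $C_1$ chosen below. Embed the cube in a torus of side $2\ell$. Let $K_0$ and $\Pi_0$ be the values of $K_{xx}$ and $\Pi$ for $H_0=2d+\mu-A$. Introduce the potential $V=(1+u\Pi_0)^{-1}b\zeta$.

If $\tilde H=H_0+V$ is positive, it solves (1) for some masses $\tilde r_x$. Convexity of $K_{xx}$ in $D$ gives $\tilde K_{xx}\ge K_0-(\Pi_0V)_x$, and therefore

$$\tilde r_x\le2d+\mu-uK_0+b\zeta_x\le r_0+(1+g_d)\mu+b\zeta_x .$$

Here $g_d<\infty$ is the zone average of $1/e_{\mathbf q}$, and we used that the torus propagator exceeds that of the infinite lattice. At $r_{av}=r_0+(1+g_d)\mu$, property (M) thus gives $G\le\tilde H^{-1}$ entrywise.

To show that $\tilde H$ is positive, put $\phi=H_0^{-1}V$ and $w_x=\sum_{y\sim x}(\phi_x-\phi_y)^2$. The field $\phi$ is the convolution of $\zeta$ with a kernel whose Fourier transform is at most $b/(e_{\mathbf q}+\mu)$. For $d\ge3$, the variances of $\phi$ and of its gradient are $O(b)$ and $O(b^2)$. Hoeffding's inequality then gives $|\phi_x|\le b^{1/3}$ and $w_x\le b^{7/4}$ everywhere.

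Divide the torus into boxes with sides between $j=\lceil b^{-5/6}\rceil$ and $2j$. The square root of a box average of $w$ is a convex function of $\zeta$. Its mean is $O(b)$, and its Lipschitz constant is $O(bj^{-d/2}\mu^{-1/2})=O(b^{5/4})$. Convex Lipschitz functions of bounded independent variables have Gaussian tails on the scale of this constant [19]. All box averages are thus at most $C_2b^2$, where $C_2$ depends only on $d$. These bounds fail with probability smaller than any power of $b$.

Summation by parts, followed by the Poincaré inequality in each box, gives for any vector $\psi$

$$\langle\psi,\tilde H\psi\rangle\ge\tfrac12\|\nabla\psi\|^2-\sum_xw_x\psi_x^2+\mu(1-b^{1/3})\|\psi\|^2\ge\left[\mu(1-b^{1/3})-2C_2b^2\right]\|\psi\|^2 .$$

The second step uses $j^2\max w\to0$. With $C_1=8C_2$, we have $\tilde H\ge\mu/2$. The Combes-Thomas estimate [20] then bounds $\tilde H^{-1}_{vw}$ by $C\mu^{-1}e^{-c\sqrt\mu\,|v-w|}$. Since $\sqrt\mu\gg\ell^{-1/2}$, criterion (F) applies at $r_{av}=r_0+C_3b^2$, where $C_3=(1+g_d)C_1$. At this point,

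$$\ln\mathbb E\,e^{(r_0-r_x)/u}=\frac{b^2}{u}\left[\frac1{2u}-C_3+o(1)\right]\qquad(b\to0).$$

This is positive for $u<u_0=\min(1,1/2C_3)$, proving (a).

For (b), let $\ell\ge\ell_0$ be a fixed power of $1/u$, rounded up. Choose $r_{av}$ so that $t=2d-\sqrt u$ is a quantile of $r_x$,

$$\mathbb P[r_x<t]\le\ell^{-\beta-2d}\le\mathbb P[r_x\le t].$$

Then $\mathbb E\,e^{(r_0-r_x)/u}\ge\ell^{-\beta-2d}e^{1/\sqrt u}>1$ for small $u$.

Divide the cube into boxes of side about $\ln\ell$. Except with probability $o(\ell^{-\beta})$, all its sites have $r_x\ge t$, and each box contains a site with $r_x\ge t+c$, where $c$ is independent of $u$. Using $D_x\ge r_x-u\ln D_*$ and the Poincaré inequality, we find

$$H\ge c(\ln\ell)^{-d-1}-\sqrt u-u\ln D_* .$$

The first term dominates. The Combes-Thomas estimate again verifies (F), which completes the proof of (C).

Let us discuss the consequences. Every cube has a site with $G_{zz}\ge e^{\kappa}/L^d$, and by (M) embedding the cube in the lattice can only increase this value. Equation (4) therefore implies that the critical local susceptibility obeys

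$$\mathbb P[\chi_{\rm loc}>t]=t^{-o(1)}\qquad(t\to\infty).$$

By (C), this holds in two and three dimensions as well as for $d>4$. In the latter case, both the disorder and the quartic coupling are perturbatively irrelevant. Nonetheless, arbitrarily weak disorder replaces the Gaussian value $z=2$ by an infinite one. This establishes the nonperturbative failure of the Harris criterion anticipated in Ref. [3].

Our results have limits. They concern $N=\infty$, and (C) requires small $u$. For larger $u$ we have only (A) and the conditional statement (B). The divergence of $z'$ on approaching $r_c$ presupposes that $\xi$ diverges, although (4) does not. We have not determined the exponents of activated scaling, nor shown that $z'$ is finite at every $r_{av}>r_c$.

In summary, the Griffiths dynamical exponent of the Ohmic large-$N$ theory cannot saturate above $d-1$ at a continuous transition in any $d\ge2$. For small quartic coupling it does exceed this threshold, and the critical dynamical exponent is infinite, whether or not the clean system fulfills the Harris criterion.

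---

[1] A. B. Harris, J. Phys. C **7**, 1671 (1974).

[2] R. B. Griffiths, Phys. Rev. Lett. **23**, 17 (1969); B. M. McCoy, *ibid.* **23**, 383 (1969).

[3] T. Vojta and J. A. Hoyos, Phys. Rev. Lett. **112**, 075702 (2014), arXiv:1309.0753.

[4] J. Hertz, Phys. Rev. B **14**, 1165 (1976); A. J. Millis, *ibid.* **48**, 7183 (1993).

[5] T. Vojta and J. Schmalian, Phys. Rev. B **72**, 045438 (2005).

[6] J. A. Hoyos, C. Kotabage, and T. Vojta, Phys. Rev. Lett. **99**, 230601 (2007); T. Vojta, C. Kotabage, and J. A. Hoyos, Phys. Rev. B **79**, 024401 (2009).

[7] O. Motrunich, S. C. Mau, D. A. Huse, and D. S. Fisher, Phys. Rev. B **61**, 1160 (2000); I. A. Kovács and F. Iglói, *ibid.* **83**, 174207 (2011).

[8] R. Narayanan, T. Vojta, D. Belitz, and T. R. Kirkpatrick, Phys. Rev. Lett. **82**, 5132 (1999).

[9] A. Del Maestro, B. Rosenow, M. Müller, and S. Sachdev, Phys. Rev. Lett. **101**, 035701 (2008); A. A. Patel, P. Lunts, and S. Sachdev, arXiv:2312.06751.

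[10] H. Goldman, A. Thomson, L. Nie, and Z. Bi, arXiv:1909.09167.

[11] T. Vojta, J. Igo, and J. A. Hoyos, arXiv:1405.4337.

[12] S. Chen, Linear Algebra Appl. **381**, 53 (2004); see also C. Dellacherie, S. Martínez, and J. San Martín, SIAM J. Matrix Anal. Appl. **31**, 289 (2009).

[13] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010).

[14] M. Disertori, T. Spencer, and M. R. Zirnbauer, Commun. Math. Phys. **300**, 435 (2010).

[15] G. Giacomin and F. L. Toninelli, Commun. Math. Phys. **266**, 1 (2006); B. Derrida, G. Giacomin, H. Lacoin, and F. L. Toninelli, *ibid.* **287**, 867 (2009).

[16] H. Kesten, in Lecture Notes in Mathematics, Vol. 1180 (Springer, 1986), p. 125; Á. Timár, arXiv:0711.1713.

[17] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960); V. Strassen, Ann. Math. Statist. **36**, 423 (1965).

[18] H. von Dreifus and A. Klein, Commun. Math. Phys. **124**, 285 (1989); for quantum spins, see M. Campanino, A. Klein, and J. F. Perez, *ibid.* **135**, 499 (1991).

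[19] M. Talagrand, Publ. Math. IHÉS **81**, 73 (1995).

[20] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
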